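\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\ghd}{d_{GH}^{\partial M}}
\newcommand{\CJF}{\mathscr C_{\mathrm{JF}}}
\newcommand{\CSFF}{\mathscr C_{\mathrm{SFF}}}
\newcommand{\Cdist}{\mathscr C_{\mathrm{dist}}}
\newcommand{\CHa}{\mathscr C_{\mathrm{H1}}}
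\newcommand{\CHb}{\mathscr C_{\mathrm{H2}}}
\newcommand{\Cexp}{\mathscr C_{\mathrm{exp}}}

\title[A short proof of stable reconstruction]{A short proof of stable reconstruction of simple manifolds from unknown interior sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Point sources inside a simple Riemannian manifold emit waves at unknown times, and the arrivals are recorded on the boundary without labels. De Hoop, Ilmavirta, Lassas, and Saksala showed that such data give a discrete approximation of the manifold, with an error bound computable from the data. We give a short proof of this theorem, in which the interior estimate consists of the triangle inequality and a one-dimensional minimum principle. The constants improve, fewer conditions have to be tested, and a variant of the argument removes the curvature assumption. We correct two points in the original statement and show by examples that both corrections are necessary. The accompanying uniqueness and convergence theorems are proved directly, for all simple manifolds.
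\end{abstract}

\maketitle

\section{Introduction}

Suppose that small earthquakes occur inside a planet, and that we record when waves reach each point of the surface but not which event sent them. In the model of de Hoop, Ilmavirta, Lassas, and Saksala~\cite{DILS}, the planet is a simple Riemannian manifold~$M$ of dimension $n\geq2$, and the record is a union of graphs over~$\p M$. The record determines the set~$P$ of source locations as a metric space. The main difficulty is to tell, from the record and a priori bounds alone, how well~$P$ approximates~$M$.

The main theorem of that paper, \cite[Theorem~9]{DILS}, provides a test. One first identifies sources near the boundary, and then checks that certain thin intersections of two balls centered at them, called lentils, all contain a source. If they do, then~$P$ is dense up to an explicit error. The original proof shows that the lentils cover the deep interior of~$M$ and have small diameter. It passes through Jacobi field growth, divergence of geodesics, density of a family of geodesics, and angle comparison.

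We prove the theorem (Theorem~\ref{thm:main} and Corollary~\ref{cor:original} below) without these steps. Any point~$z$ lies exactly on a geodesic from a chosen source to the boundary. By the triangle inequality, one suitable lentil supplies a source whose distances to the two ends of this geodesic exceed those of~$z$ only slightly. A minimum principle along the geodesic then places that source near~$z$.

The statement in the arXiv version of~\cite{DILS} needs two corrections. An inclusion used in its proof does not follow from its hypotheses, and one exponent in a constant has the wrong sign. Either defect makes the literal statement false (Examples~\ref{ex:empty} and~\ref{ex:hole}). We prove the statement that the original argument supports, with smaller constants. We also give a choice of near-boundary sources for which the missing inclusion always holds.

To cover the whole passage from data to manifold, we also prove the results of~\cite{DILS} on separation of the graphs, uniqueness, reverse density, and convergence. No result of~\cite{DILS} is used in the proofs. Section~\ref{sec:def} contains the statements, Section~\ref{sec:discussion} the earlier work and the corrections, and Section~\ref{sec:plan} the plan of the proofs.

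\section{Definitions and theorems}
\label{sec:def}

\subsection{Arrival time data}

Throughout, $(M,g)$ is \emph{simple}: it is compact, its boundary has positive definite second fundamental form, and each exponential map is a diffeomorphism from its maximal domain onto~$M$. We write $d$ for the distance, $\rho_p=d(p,\cdot)$, and $r_p=\rho_p|_{\p M}$. Balls are open, and $B(A,\eps)=\bigcup_{p\in A}B(p,\eps)$. A set~$A$ is \emph{$\eps$-dense} if $B(A,\eps)=M$.

A \emph{source set} is a set $S\subset\intr(M)\times\R$ without accumulation points in $M\times\R$. A source $s=(p_s,t_s)$ has the smooth arrival time function $a_s=t_s+r_{p_s}$. The data is the set
\[
Q(S)=\{(x,a_s(x));\ x\in\p M,\ s\in S\}\subset\p M\times\R .
\]

\subsection{Precise determination}

The three statements here contain Theorems~1 and~2 and the first claim of Proposition~3 in~\cite{DILS}. They need neither a curvature bound nor the metric of the boundary.

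\begin{theorem}
\label{thm:unique}
Let $M_1,M_2$ be simple manifolds with source sets $S_1,S_2$, and let $\phi\colon\p M_1\to\p M_2$ be a diffeomorphism such that $\phi\times\mathrm{id}$ maps $Q(S_1)$ onto $Q(S_2)$. If $\{p_s;\ s\in S_1\}$ is dense in~$M_1$, then~$\phi$ extends to a smooth Riemannian isometry $\Phi\colon M_1\to M_2$, and $\Phi\times\mathrm{id}$ maps $S_1$ onto~$S_2$.
\end{theorem}

\begin{theorem}
\label{thm:exact}
For $s,s'\in S$ and $f=a_s-a_{s'}$ we have
\begin{equation}
\label{eq:osc}
d(p_s,p_{s'})=\tfrac12(\max f-\min f),
\qquad
t_s-t_{s'}=\tfrac12(\max f+\min f).
\end{equation}
The smooth manifold~$\p M$ and the set~$Q(S)$ determine~$S$ as an index set, and they determine $d(p_s,p_{s'})$, $t_s-t_{s'}$, $r_{p_s}-r_{p_{s'}}$, and $r_{p_s}(x)-r_{p_s}(y)$ for all $s,s'\in S$ and $x,y\in\p M$.
\end{theorem}

\begin{proposition}
\label{prop:separation}
The smooth functions $\p M\to\R$ whose graphs are contained in~$Q(S)$ are exactly the functions~$a_s$, $s\in S$.
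\end{proposition}

\subsection{Labeled Gromov--Hausdorff distance}

Let $X,Y$ be totally bounded metric spaces with maps $\alpha\colon\p M\to X$ and $\beta\colon\p M\to Y$. Following~\cite{DILS}, we let $\ghd(X,\alpha;Y,\beta)$ be the infimum of
\[
d_H^Z(X,Y)+\sup_{x\in\p M}d_Z(\alpha(x),\beta(x))
\]
over all isometric embeddings of~$X$ and~$Y$ in a compact metric space~$Z$. Here~$d_H^Z$ is the Hausdorff distance. Let $\iota\colon\p M\to M$ be the inclusion. For $P\subset M$ and $\alpha\colon\p M\to P$, the choice $Z=M$ gives
\begin{equation}
\label{eq:lgh}
\ghd(P,\alpha;M,\iota)\leq\sup_{z\in M}d(z,P)+\sup_{x\in\p M}d(\alpha(x),x).
\end{equation}
This is the only property of the distance that we need.

\subsection{Quantitative simplicity}

\begin{definition}
\label{def:bounds}
\emph{A priori bounds} for~$M$ are positive numbers $D$, $K$, $\CJF$, $\CHa$, $\CHb$, $\CSFF$, $\Cdist$ with the following properties.
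\begin{enumerate}
\item The diameter is at most~$D$, and the sectional curvature is at most~$K$.
\item For every $p\in M$ and every unit vector $v\perp\nabla\rho_p$ at a point other than~$p$,
\begin{equation}
\label{eq:hess-bounds}
\CHa\rho_p^{-1}-\CHb\leq\Hess\rho_p(v,v)\leq\CJF\rho_p^{-1}.
\end{equation}
\item The first and second fundamental forms of~$\p M$ satisfy $h_2\leq\CSFF h_1$, and its intrinsic distance satisfies $d_{\p M}\leq\Cdist d$.
\end{enumerate}
\end{definition}

The constants of \cite[Definition~6]{DILS} are such bounds, with $D=\mathscr C_{\mathrm{diam}}$ and $K=\mathscr C_{\mathrm{sec}+}$. (The Jacobi field condition there gives the upper bound in~\eqref{eq:hess-bounds} by~(F2) in Section~\ref{sec:plan}.) Every simple manifold has a priori bounds. Items~(1) and~(3) follow from compactness. For~(2), smoothness of~$d^2$ gives $\rho_p\Hess\rho_p(v,v)=\frac12\Hess(\rho_p^2)(v,v)=1+O(\rho_p)$ uniformly.

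\subsection{Approximate determination}

Let $P\subset\intr(M)$ be any non-empty set. The following quantities were introduced in~\cite{DILS}. For $p\in P$ let $c(p)\subset\p M$ be the set of critical points of~$r_p$. For $y\in c(p)$ let $\lambda(p,y)$ be the least eigenvalue of the Hessian of~$r_p$ at~$y$, and put
\[
E(p,y)=\frac{\CJF}{\lambda(p,y)-\CSFF}\quad\text{if }\lambda(p,y)>\CSFF,
\qquad E(p,y)=\infty\quad\text{otherwise.}
\]
For $x\in\p M$ put
\[
e(p,x)=\inf_{y\in c(p)}\bigl(E(p,y)+d_{\p M}(x,y)\bigr),
\quad
E(x)=\inf_{p\in P}e(p,x),
\quad
E=\sup_{x\in\p M}E(x).
\]
The sources that appear to lie within distance~$\theta$ of the boundary form the set
\[
\Gamma(\theta)=\{p\in P;\ E(p,y)<\theta\text{ for some }y\in c(p)\}.
\]
Given $\delta>0$, $x,y\in P$, and $r\in(\delta,d(x,y))$, the \emph{lentil} of thickness~$\delta$ is
\[
L^{x,y}_r=B(x,r)\cap B\bigl(y,d(x,y)-r+\delta\bigr).
\]

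Suppose that~$P$ consists of source locations. Then all the quantities above, and the sets $L^{x,y}_r\cap P$, depend only on the derivatives of the~$a_s$, the distances in~$P$, the metric of~$\p M$, and the a priori bounds. By Proposition~\ref{prop:separation} and Theorem~\ref{thm:exact}, they can be computed from the data.

Here is the main theorem. We write $\sinc t=t^{-1}\sin t$.

\begin{theorem}
\label{thm:main}
Let~$M$ be simple with $D\sqrt K<\pi$, and let $P\subset\intr(M)$ have $E<\infty$. Fix $\eps_1,\delta>0$ and put
\[
\eps_2=\eps_1+E,\qquad
\eta=\tfrac12\delta+\eps_2,\qquad
\Lambda=\frac{5D}{\sinc(D\sqrt K)}.
\]
Let $\Gamma\subset P$ satisfy
\begin{equation}
\label{eq:cover}
\p M\subset B(\Gamma,\eps_2).
\end{equation}
This always holds for $\Gamma=\Gamma(\eps_2)$, and it holds for $\Gamma=\Gamma(\eps_1)$ if $\eps_1>E$. Suppose that for some $x\in\Gamma$ we have
\begin{equation}
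\label{eq:test}
L^{x,y}_r\cap P\neq\emptyset
\quad\text{for all }y\in\Gamma\text{ and }r\in(\delta,d(x,y)).
\end{equation}
Then:
\begin{enumerate}
\item The set~$P$ is $\eps$-dense with $\eps=\eta+2\eps_2+\sqrt{\Lambda\eta}$.
\item Every map $\alpha\colon\p M\to P$ with $e(\alpha(w),w)\leq E(w)+\eps_1$ for all $w\in\p M$ satisfies
\[
\ghd(P,\alpha;M,\iota)\leq\eps+\eps_2 .
\]
\end{enumerate}
\end{theorem}

Such a map~$\alpha$ exists by the definition of~$E(w)$, and it can be chosen from the data. One value of~$\delta$ gives \cite[Theorem~9]{DILS} in its corrected form. The constants $C_1,\dots,C_4$ of that theorem are recalled in Appendix~\ref{app:const}.

\begin{corollary}
\label{cor:original}
If $\delta=C_1\eps_2$ in Theorem~\ref{thm:main}, then~$P$ is $(C_2\eps_2+C_3\sqrt{\eps_2})$-dense and $\ghd(P,\alpha;M,\iota)\leq C_4\eps_2+C_3\sqrt{\eps_2}$.
\end{corollary}

Appendix~\ref{app:general} removes the condition $D\sqrt K<\pi$, with a different constant. The next result says that sufficiently dense sources pass the test. Up to the values of the constants, it is \cite[Theorem~10]{DILS}.

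\begin{theorem}
\label{thm:reverse}
Let $P\subset\intr(M)$ be $\hat\eps$-dense with $2\hat\eps\,(\CHb+2\CSFF)\leq\CHa$. Then
\[
E\leq2(\CJF\CHa^{-1}+\Cdist)\hat\eps,
\]
and every lentil of thickness $\delta\geq2\hat\eps$ meets~$P$.
\end{theorem}

With $\eps_1=\hat\eps$, $\delta=2\hat\eps$, and $\Gamma=\Gamma(\eps_2)$, Theorem~\ref{thm:main} therefore certifies an explicit error of order~$\sqrt{\hat\eps}$.

\subsection{Convergence of approximations}

The last theorem is \cite[Theorem~11]{DILS} without the curvature condition and without knowledge of the a priori bounds.

\begin{theorem}
\label{thm:convergence}
Let~$M$ be simple and let $\{p_s;\ s\in S,\ t_s\geq0\}$ be dense. The smooth manifold~$\p M$ and the set $Q(S)\cap(\p M\times[0,T])$ determine a finite metric space~$M_T$ and a map $\alpha_T\colon\p M\to M_T$ such that $\ghd(M_T,\alpha_T;M,\iota)\to0$ as $T\to\infty$.
\end{theorem}

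\section{Discussion}
\label{sec:discussion}

Statement numbers from~\cite{DILS} and the corrections below refer to its arXiv version. We have not compared them with the journal version.

\subsection{Earlier work}

The determination of a manifold from all of its boundary distance functions goes back to Kurylev; see~\cite{KKL}. Its stability was studied by Katsuda, Kurylev, and Lassas~\cite{KatKL}. Unknown emission times lead to the distance difference functions of Lassas and Saksala~\cite{LS}.

Ilmavirta, Liu, and Saksala~\cite[Section~3]{ILS} observed that distance differences embed a simple manifold isometrically in a space of continuous functions. They deduced uniqueness from the Myers--Steenrod theorem. The first formula in~\eqref{eq:osc} is their observation, and our proof of Theorem~\ref{thm:unique} follows their route. Their Lipschitz stability for travel times was extended to certain length spaces in~\cite{IKLSS}. These results compare two complete data sets and do not estimate the density of a given set of sources. The labeled distance is studied further in~\cite{JK}. We know of no proof of the density theorem other than the one in~\cite{DILS}.

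The model and the test are due to~\cite{DILS}, and so is the idea of extending a geodesic from a near-boundary source through a given point. The proofs of Lemmas~\ref{lem:jets} and~\ref{lem:boundary} and of Theorem~\ref{thm:reverse} are essentially those of Lemmas~13 and~26 and Theorem~10 there. The differential inequality in Lemma~\ref{lem:near} is the standard analytic form of an upper curvature bound; see~\cite{AKP}.

The main simplification is in the interior estimate. Lemma~\ref{lem:near} and the triangle inequality replace Lemmas~19, 21--25, 27, and~28 of~\cite{DILS}, and neither a lower curvature bound nor a bound on the exponential map is used. In addition, Proposition~\ref{prop:separation} replaces the lifting of the data to a bundle, and Theorems~\ref{thm:unique} and~\ref{thm:convergence} no longer depend on the density theorem.

\subsection{Discussion of the assumptions}

In both examples below, $M$ is the Euclidean unit disc, with $D=2$, $\CJF=\CSFF=1$, and any $K\in(0,\pi^2/4)$. If $\abs p=1-h$ with $0<h<\frac14$, then $c(p)=\{\pm p/\abs p\}$. At the near critical point $\lambda=h^{-1}-1$, and at the far one $\lambda<0$. Hence
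\begin{equation}
\label{eq:disc}
E(p,p/\abs p)=\frac h{1-2h}\in(h,2h),\qquad E(p,-p/\abs p)=\infty .
\end{equation}

\subsubsection{The set of near-boundary sources}
In \cite[Theorem~9]{DILS} one takes $\Gamma=\Gamma(\eps_1)$ for an arbitrary $\eps_1>0$, and the proof asserts~\eqref{eq:cover}. This inclusion can fail, and the conclusion can fail with it.

\begin{example}
\label{ex:empty}
Let~$P$ be a finite subset of the circle $\abs p=1-h$ whose radial projection is $h$-dense in~$\p M$, and let $\eps_1=h$. By~\eqref{eq:disc}, $\eps_2\leq4h$ and $\Gamma(\eps_1)=\emptyset$. There is no lentil to test, yet $d(0,P)=1-h$. For small~$h$ this contradicts any density bound of the form $C_2\eps_2+C_3\sqrt{\eps_2}$.
\end{example}

Theorem~\ref{thm:main} covers $\Gamma(\eps_1)$ whenever the asserted inclusion is true. With $\Gamma(\eps_2)$ in its place, no additional hypothesis is needed.

\subsubsection{The square root and its coefficient}
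Let $C_{\mathrm a}=\sinc(D\sqrt K)$. The proof of \cite[Lemma~24]{DILS} puts the factor $C_{\mathrm a}^{-1/2}$ into~$C_3$, but the list of constants there has $C_{\mathrm a}^{1/2}$. We use $C_{\mathrm a}^{-1/2}$. The next example shows that the listed value is impossible, and that the square root in Theorem~\ref{thm:main} is sharp.

\begin{example}
\label{ex:hole}
Let $\eps_1$ be small, $\delta=C_1\eps_1$, and $P=\{\frac13\sqrt\delta<\abs p<1\}$. By~\eqref{eq:disc}, $E=0$. Thus $\eps_2=\eps_1$, and $\Gamma=\Gamma(\eps_1)$ satisfies~\eqref{eq:cover}.

Take a lentil~$L^{x,y}_r$ with $x,y\in\Gamma$. It contains the point~$m$ of the segment $[x,y]$ with $\abs{m-x}=r-\frac12\delta$. If $m\notin P$, then~$m$ is near the origin, so $\abs{m-x},\abs{m-y}\geq\frac12$. Choose $v\perp[x,y]$ with $\abs v=\frac12\sqrt\delta$ and $\langle m,v\rangle\geq0$. Then $m+v\in P$. Passing from~$m$ to $m+v$ increases the distances to~$x$ and~$y$ by at most $\abs v^2=\frac14\delta$, so $m+v\in L^{x,y}_r$. Thus every lentil meets~$P$, although $d(0,P)=\frac13\sqrt{C_1\eps_2}$.

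Letting $\eps_1\to0$ shows that $C_3\geq\frac13\sqrt{C_1}$ is necessary. But the listed value of~$C_3$ tends to zero as $K\to\pi^2/4$, while~$C_1$ does not depend on~$K$.
\end{example}

\subsubsection{The number of tests}
Condition~\eqref{eq:test} uses only one point~$x$, whereas \cite{DILS} uses all pairs in~$\Gamma$. A point~$p$ lies in $L^{x,y}_r$ exactly when $d(x,p)<r<d(x,y)-d(p,y)+\delta$. For finite~$P$ the test thus asks, for each~$y$, whether finitely many known intervals cover $(\delta,d(x,y))$.

\section{Plan of proofs}
\label{sec:plan}

Sections~\ref{sec:separation} and~\ref{sec:exact} recover the arrival time functions and the distances between sources. Section~\ref{sec:density} proves Theorems~\ref{thm:main} and~\ref{thm:reverse} and can be read independently. Section~\ref{sec:convergence} proves Theorems~\ref{thm:convergence} and~\ref{thm:unique} using only Sections~\ref{sec:separation} and~\ref{sec:exact}.

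We use the following textbook facts about a simple manifold.
\begin{enumerate}
\item[(F1)] Two points $x,y$ are joined by a unique geodesic $[x,y]$, and it is the only shortest curve between them. Every non-constant geodesic extends to one with both ends on~$\p M$, which meets~$\p M$ only there and transversally. There are no conjugate points, $d^2$ is smooth on $M\times M$, and~$\p M$ is a sphere, hence connected. See \cite[Section~3.8]{PSU}.
\item[(F2)] The gradient $\nabla\rho_p$ is the velocity of the unit speed geodesics~$\gamma$ from~$p$, and it lies in the kernel of $\Hess\rho_p$. For $t>0$, every vector $v\perp\dot\gamma(t)$ equals $J(t)$ for a unique normal Jacobi field with $J(0)=0$. This field satisfies $D_tJ=(\Hess\rho_p)J$. See \cite[Proposition~11.2]{Lee}.
\item[(F3)] If the sectional curvature is at most~$k^2$ and $0<k\rho_p<\pi$, then $\Hess\rho_p\geq k\cot(k\rho_p)(g-d\rho_p\otimes d\rho_p)$. See \cite[Theorem~11.7]{Lee}.
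\end{enumerate}
For Theorem~\ref{thm:unique} we also need the Myers--Steenrod theorem~\cite{MS}: a distance preserving bijection between connected Riemannian manifolds without boundary is a smooth Riemannian isometry.

\section{Separation of graphs}
\label{sec:separation}

\begin{lemma}
\label{lem:jets}
If $s\neq s'$, then there is no point at which $a_s-a_{s'}$ vanishes together with its first and second derivatives.
\end{lemma}

\begin{proof}
Write $p=p_s$ and $q=p_{s'}$. If $p=q$, the difference is a non-zero constant. Let $p\neq q$, and suppose that the first and second derivatives vanish at $x\in\p M$. The outward unit vectors $\nabla\rho_p(x)$ and $\nabla\rho_q(x)$ have the same tangential part, so they are the same vector~$v$. Hence $p$, $q$, and~$x$ lie on one geodesic.

Since~$x$ is a critical point of $f=\rho_p-\rho_q$ on~$M$, the restriction of $\Hess f(x)$ to $T_x\p M$ is the second derivative of $f|_{\p M}$, which is zero. The transversal vector~$v$ is in the kernel of $\Hess f(x)$, so $\Hess\rho_p(x)=\Hess\rho_q(x)$. Take a non-zero $w\perp v$, and consider the two Jacobi fields that equal~$w$ at~$x$ and vanish at~$p$ and at~$q$, respectively. By~(F2) they have the same derivative at~$x$, so they coincide. This makes~$p$ and~$q$ conjugate, a contradiction.
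\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separation}]
Let~$a$ be smooth with graph in~$Q(S)$. Since~$a$ is bounded and $t_s\leq a_s\leq t_s+D$, only finitely many of the closed sets $\{a=a_s\}$ are non-empty. They cover~$\p M$, so the union of their interiors is dense. Let~$F_s$ be the set where $a-a_s$ vanishes with its first and second derivatives. The finitely many non-empty sets~$F_s$ are closed and contain those interiors, so they cover~$\p M$. They are disjoint by Lemma~\ref{lem:jets}. By connectedness one of them is~$\p M$, and so $a=a_s$. The converse is clear.
\end{proof}

\section{Exact observables}
\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We have $\abs{r_p-r_q}\leq d(p,q)$. For $p\neq q$, the function $r_p-r_q$ takes the values $\pm d(p,q)$ at the two ends of the maximal geodesic through~$p$ and~$q$. This gives~\eqref{eq:osc}, which in turn shows that $s\mapsto a_s$ is injective. Proposition~\ref{prop:separation} recovers the functions~$a_s$ from~$Q(S)$. Finally, $r_{p_s}-r_{p_{s'}}=f-(t_s-t_{s'})$ and $r_{p_s}(x)-r_{p_s}(y)=a_s(x)-a_s(y)$.
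\end{proof}

\section{Density estimates}
\label{sec:density}

\subsection{Boundary estimate}

\begin{lemma}
\label{lem:boundary}
For $p\in P$ and $x\in\p M$ we have $d(p,x)\leq e(p,x)$. If $\theta>E$, then $\p M\subset B(\Gamma(\theta),\theta)$.
\end{lemma}

\begin{proof}
At $y\in c(p)$ the gradient $\nabla\rho_p$ is the outer unit normal. The Gauss formula therefore gives $\Hess r_p=\Hess\rho_p-h_2$ on $T_y\p M$. As $0<h_2\leq\CSFF h_1$, we get from~\eqref{eq:hess-bounds} that
\begin{equation}
\label{eq:lambda}
\frac{\CHa}{d(p,y)}-\CHb-\CSFF\leq\lambda(p,y)\leq\frac{\CJF}{d(p,y)} .
\end{equation}
The upper bound implies $d(p,y)\leq E(p,y)$. Hence $d(p,x)\leq E(p,y)+d_{\p M}(x,y)$, which proves the first claim. If $\theta>E$, then for each~$x$ some $p\in P$ and $y\in c(p)$ make the last sum less than~$\theta$. This~$p$ belongs to $\Gamma(\theta)\cap B(x,\theta)$.
\end{proof}

\subsection{Interior estimate}

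\begin{lemma}
\label{lem:near}
Assume $D\sqrt K<\pi$. Let $z\in[x,w]$, $p\in\intr(M)$, and $\eta>0$ satisfy
\begin{equation}
\label{eq:two}
d(p,x)\leq d(z,x)+\eta,\qquad d(p,w)\leq d(z,w)+\eta .
\end{equation}
Then $d(p,z)\leq\sqrt{\Lambda\eta}$.
\end{lemma}

\begin{proof}
Let $k=\max(\sqrt K,\pi/(2D))$, so that $kD<\pi$. By~(F3), the smooth function $h=\cos(k\rho_p)$ satisfies
\[
\Hess h=-k^2h\,d\rho_p\otimes d\rho_p-k\sin(k\rho_p)\Hess\rho_p\leq-k^2h\,g,
\]
and the inequality persists at~$p$ by continuity. Let $\gamma\colon[0,\ell]\to M$ parametrize $[x,w]$ by arc length, with $\gamma(t_0)=z$, and put
\[
u(t)=h(\gamma(t))-\cos k(t-t_0),\qquad b(t)=\cos k(t-\tfrac12\ell).
\]
Then $u''+k^2u\leq0$ and $0<\cos(kD/2)\leq b\leq1$. The cosine is decreasing and $1$-Lipschitz on $[0,\pi]$, so~\eqref{eq:two} gives $u(0),u(\ell)\geq-k\eta$. Since
\[
\bigl(b^2(u/b)'\bigr)'=b\,(u''+k^2u)\leq0,
\]
the function $u/b$ attains its minimum at an endpoint. Using $1-\cos t\geq2t^2/\pi^2$ on $[0,\pi]$, we obtain
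\[
\frac{2k^2}{\pi^2}\,d(p,z)^2\leq1-\cos(k\,d(p,z))=-u(t_0)\leq\frac{k\eta}{\cos(kD/2)} .
\]
It remains to check that $\pi^2/(2k\cos(kD/2))\leq\Lambda$. If $kD=\pi/2$, the left side is $\sqrt2\pi D<5D$. Otherwise $kD=D\sqrt K>\pi/2$, and the inequality $2\cos(kD/2)\geq\sin(kD)$ bounds the left side by $4D/\sinc(kD)$.
\end{proof}

\subsection{Global estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about $\Gamma(\eps_2)$ and $\Gamma(\eps_1)$ follow from Lemma~\ref{lem:boundary}.

Take $z\in M$. If $d(z,\Gamma)<\eta+2\eps_2$, then $d(z,P)<\eps$. So assume that $d(z,\Gamma)\geq\eta+2\eps_2$. Extend the geodesic from~$x$ through~$z$ to its end $w\in\p M$. By~\eqref{eq:cover} there is $y\in\Gamma$ with $d(y,w)<\eps_2$. Put $r=d(x,z)+\eta$. Then $r>2\eta>\delta$ and
\[
d(x,y)>d(x,z)+d(z,w)-\eps_2>d(x,z)+d(z,y)-2\eps_2\geq r .
\]
Thus~\eqref{eq:test} provides a point $p\in P\cap L^{x,y}_r$. It satisfies $d(p,x)<d(z,x)+\eta$ and
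\[
d(p,w)<d(x,y)-r+\delta+\eps_2<d(x,w)-r+\delta+2\eps_2=d(z,w)+\eta .
\]
Lemma~\ref{lem:near} gives $d(p,z)\leq\sqrt{\Lambda\eta}<\eps$, which proves~(1).

For~(2), Lemma~\ref{lem:boundary} gives $d(\alpha(w),w)\leq e(\alpha(w),w)\leq\eps_2$ for all $w\in\p M$. Now apply~\eqref{eq:lgh}.
\end{proof}

\subsection{Reverse estimate}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
Given $x\in\p M$, choose $p\in P$ with $d(p,x)<\hat\eps$, and let $y\in c(p)$ be a boundary point nearest to~$p$. Then $d(p,y)<\hat\eps$ and $d_{\p M}(x,y)\leq2\Cdist\hat\eps$. By~\eqref{eq:lambda},
\[
\lambda(p,y)-\CSFF\geq\CHa\hat\eps^{-1}-\CHb-2\CSFF\geq\tfrac12\CHa\hat\eps^{-1}.
\]
Hence $E(p,y)\leq2\CJF\CHa^{-1}\hat\eps$, and the bound on~$E$ follows.

Any lentil~$L^{x,y}_r$ contains the ball $B(m,\frac12\delta)$, where $m\in[x,y]$ is the point with $d(x,m)=r-\frac12\delta$. This ball meets~$P$ when $\delta\geq2\hat\eps$.
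\end{proof}

In~\cite{DILS} the Gauss formula is used with the opposite sign of~$h_2$. This does not affect the main theorem, but it explains the factor~$2$ in front of~$\CSFF$ in Theorem~\ref{thm:reverse}.

\section{Convergence of discrete approximations}
\label{sec:convergence}

\subsection{Increasing measurement time}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
By Proposition~\ref{prop:separation}, the data determines the finitely many functions~$a_s$ with values in $[0,T]$. Let~$M_T$ be the set of the corresponding points~$p_s$. If there are none, we use a one-point space. By~\eqref{eq:osc} we know the metric of~$M_T$ and all differences $d(p,x)-d(q,x)$ with $p,q\in M_T$ and $x\in\p M$. We can therefore choose $\alpha_T(x)$ to be a point of~$M_T$ nearest to~$x$. Then~\eqref{eq:lgh} gives
\[
\ghd(M_T,\alpha_T;M,\iota)\leq2\sup_{z\in M}d(z,M_T).
\]
The sets~$M_T$ increase and contain~$p_s$ whenever $0\leq t_s\leq T-D$. Their union is dense, so the right side tends to zero by compactness.
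\end{proof}

\subsection{Dense sources}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Proposition~\ref{prop:separation} and Theorem~\ref{thm:exact} give a bijection $\xi\colon S_1\to S_2$ with $a_s=a_{\xi(s)}\circ\phi$. By~\eqref{eq:osc} the map $p_s\mapsto p_{\xi(s)}$ is well defined and preserves distances. It extends by density to a distance preserving map $\Phi\colon M_1\to M_2$. The function
\begin{equation}
\label{eq:constant}
\p M_1\ni x\mapsto d_1(p,x)-d_2(\Phi(p),\phi(x))
\end{equation}
is constant when $p=p_s$, and hence for every $p\in M_1$ by continuity.

If $p\in\p M_1$, the first term in~\eqref{eq:constant} is not differentiable at $x=p$. The second term is smooth there unless $\Phi(p)=\phi(p)$. Thus $\Phi|_{\p M_1}=\phi$. It follows that~\eqref{eq:constant} vanishes identically, and so $t_{\xi(s)}=t_s$. The map~$\Phi$ sends $[x,y]$ onto the shortest curve $[\phi(x),\phi(y)]$ for all $x,y\in\p M_1$. These curves cover~$M_2$, so~$\Phi$ is onto.

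By the Myers--Steenrod theorem, $\Phi$ is a smooth Riemannian isometry between the interiors. For an interior point~$p$ we then have $\Phi=\exp_{\Phi(p)}\circ\,d\Phi_p\circ\exp_p^{-1}$, which shows that~$\Phi$ is smooth up to the boundary.
\end{proof}

\appendix

\section{An estimate without the curvature condition}
\label{app:general}

The condition $D\sqrt K<\pi$ enters only through Lemma~\ref{lem:near}. The following substitute uses no comparison theorem.

\begin{proposition}
\label{prop:general}
On every simple manifold, Lemma~\ref{lem:near} and Theorem~\ref{thm:main} hold with $\sqrt{\Lambda\eta}$ replaced by $3\eta+2A\sqrt{D\eta}$, where $A=\exp(\CHb D)$.
\end{proposition}

\begin{proof}
It suffices to prove the lemma. If $d(x,z)\leq\eta$, then $d(p,z)\leq3\eta$. Otherwise put $r=d(x,z)-\eta>0$. For~$q$ with $\rho_x(q)\geq r$, let $\Pi(q)$ be the point of $[x,q]$ at distance~$r$ from~$x$. The differential of~$\Pi$ annihilates $\nabla\rho_x$. It sends $v\perp\nabla\rho_x$ to $J(r)$, where~$J$ is the Jacobi field along $[x,q]$ that vanishes at~$x$ and equals~$v$ at~$q$. By~(F2) and~\eqref{eq:hess-bounds} we have $\p_t\log\abs J\geq-\CHb$ for $v\neq0$, so $\abs{J(r)}\leq A\abs v$.

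Let $\sigma\colon[0,\ell]\to M$ parametrize $[p,w]$ by arc length, and put $u=\rho_x\circ\sigma$. By~\eqref{eq:two},
\[
u\geq d(x,w)-\ell\geq r,
\qquad
\int_0^\ell(1-u')\,dt=\ell-d(x,w)+d(x,p)\leq2\eta .
\]
The curve $\Pi\circ\sigma$ is thus defined, and its speed is at most $A\sqrt{1-(u')^2}\leq A\sqrt{2(1-u')}$. The Cauchy--Schwarz inequality gives $d(\Pi(p),\Pi(w))\leq2A\sqrt{D\eta}$. Finally, $d(p,\Pi(p))\leq2\eta$ and $d(\Pi(w),z)=\eta$.
\end{proof}

\section{Constants}
\label{app:const}

The constants of~\cite{DILS} involve two further numbers. The first is a Lipschitz constant~$\Cexp$ for all the maps $\exp_x^{-1}$. It is at least~$1$ because $\abs{\exp_x^{-1}y}=d(x,y)$. The second is $C_{\mathrm b}=\sinh(D\sqrt\kappa)/(D\sqrt\kappa)\geq1$, where $-\kappa<0$ is a lower curvature bound. Put $\mu=\Cexp C_{\mathrm b}\geq1$. With the exponent of $C_{\mathrm a}=\sinc(D\sqrt K)$ corrected as in Section~\ref{sec:discussion}, the constants are
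\[
C_1=2\mu,\qquad
C_2=2+5\mu,\qquad
C_3=2C_{\mathrm b}\sqrt{10D\mu/C_{\mathrm a}},\qquad
C_4=C_2+1 .
\]

\begin{proof}[Proof of Corollary~\ref{cor:original}]
For $\delta=C_1\eps_2$ we have $\eta=(\mu+1)\eps_2\leq2\mu\eps_2$. Hence
\[
\eta+2\eps_2=(\mu+3)\eps_2\leq C_2\eps_2,
\qquad
\sqrt{\Lambda\eta}\leq\sqrt{10D\mu\eps_2/C_{\mathrm a}}\leq\tfrac12C_3\sqrt{\eps_2},
\]
and both claims follow from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
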